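\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[footskip=.5in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\def\ex{\mathbf e}
\def\T{\mathbb T}
\def\al{\mathfrak A}
\DeclareMathOperator\pdeg{pdeg}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tr{Tr}

\begin{document}

\title{\vspace*{-2cm}The quantum Horn inequalities and Thompson's formula in finite von Neumann algebras\footnote{2020 MSC Primary 46L10, 15A42; Secondary 58B20, 14N35, 14H60.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\abstract{\footnotesize{\noindent We determine the possible spectral distributions of unitary operators $u_1,\dots,u_k$ with $u_1\cdots u_k=1$ in a von Neumann algebra with a finite trace. They are exactly those allowed by the quantum Horn inequalities, whether or not the algebra embeds in an ultrapower of the hyperfinite factor. Every admissible tuple of distributions occurs in every II$_1$ factor, up to an arbitrarily small error in the operator norm. The proof is a maximum principle on the space of traces, based on the norming functionals of a bi-invariant Finsler distance. As an application, Thompson's formula $e^{ia}e^{ib}=e^{i(uau^*+vbv^*)}$ holds in every II$_1$ factor up to an arbitrarily small error in the operator norm.}}

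\setlength{\parindent}{0cm}

\section{Introduction}

This paper deals with the multiplicative Horn problem in a von Neumann algebra $M$ with a finite trace: which probability measures on the circle are the spectral distributions of unitaries $u_1,\dots,u_k\in M$ with $u_1\cdots u_k=1$? We begin with matrices, and show that the largest violation of the quantum Horn inequalities is a distance for a bi-invariant Finsler metric of $SU(n)$ (Theorem \ref{distance}). Using the norming functionals of this distance we then prove that the inequalities hold in every $M$ (Theorem \ref{main}). The last part contains the converse, valid in every II$_1$ factor and in the operator norm (Theorem \ref{horn}), and the extension of Thompson's exponential formula to all II$_1$ factors (Theorem \ref{thompson}).

\smallskip

For matrices the situation is well understood, and three results give the background.
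\begin{itemize}
\item[-] The possible spectra of Hermitian matrices with $a_1+\dots+a_k=0$ are described by the Horn inequalities, which are indexed by nonzero intersections of Schubert classes (Klyachko \cite{kly}, Knutson and Tao \cite{kt}).
\item[-] The possible spectra of matrices of $SU(n)$ with $u_1\cdots u_k=1$ are described by the quantum Horn inequalities, which are indexed by nonzero Gromov-Witten invariants of Grassmannians (Agnihotri and Woodward \cite{aw}, Belkale \cite{belkale}).
\item[-] For Hermitian $a,b$ there are unitaries $u,v$ with $e^{ia}e^{ib}=e^{i(uau^*+vbv^*)}$ (Thompson \cite{thompson}, whose proof relies on the first item).
\end{itemize}

These results rest on intersection theory, which has no general counterpart for the projections of a II$_1$ factor. If the factor embeds in an ultrapower $R^{\omega}$ of the hyperfinite factor, one can approximate by matrices. In this way Bercovici and Li \cite{bl} solved the additive problem for embeddable factors, and Antezana, Larotonda and Varela \cite{alv} obtained an asymptotic form of Thompson's formula for them. By the work of Ji, Natarajan, Vidick, Wright and Yuen \cite{mip}, embeddability is a real restriction. It can matter for questions of this type: Collins and Dykema \cite{cd} showed that a version of the Horn problem with matrix coefficients is equivalent to Connes' embedding problem.

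\smallskip

For sums, the restriction was removed by Bercovici, Collins, Dykema, Li and Timotin \cite{bcdlt}, who solved in an arbitrary finite factor the Schubert problems with intersection number one. Singular values of products were treated afterwards in \cite{bcdl}. To our knowledge, the corresponding questions for products of unitaries and for Thompson's formula have remained open. Following the same route would require rational curves in the Grassmannian of a factor, with prescribed incidence conditions.

\medskip

We do not construct such curves. Our starting point is the method of Larotonda \cite[Section 4]{lar} for bi-invariant metrics: a norming functional of a vector $v$ annihilates the commutators $[w,v]$, and from this one gets a Gauss lemma without any smoothness of the norm. We apply this idea to the function $h$ that measures the largest violation of the inequalities. Since $h$ is a distance, it is convex under direct sums. Hence its maximum over all tuples with product $1$, in all tracial algebras, is attained at a tuple that generates a factor. In a factor, only the multiples of the trace annihilate the commutators with all the generators, and this forces the norming functionals of $h$ at the maximum to be trivial. A dimension count then shows that the maximum is zero. The argument is related to the classical fact that the outer walls of the Horn polytopes come from reducible tuples (see \cite{aw}).

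\medskip

The paper is arranged as follows. Section \ref{unit} introduces the spectral scale of a unitary and proves the lemmas that we need about tracial algebras. Section \ref{matrices} takes place in $SU(n)$; it recalls the quantum Horn inequalities, identifies $h$ with a distance, and derives its convexity. Section \ref{maximum} contains the maximum principle and the proof of the inequalities. In Section \ref{appl} we construct finite dimensional models and give the applications, which include a short proof of the additive theorem of \cite{bcdlt}. Apart from standard material, the results that we quote are the second and third items above.

\section{Unitary operators and spectral scales}\label{unit}

A \textit{tracial algebra} $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state, and $\|x\|_p=\tau(|x|^p)^{1/p}$. Matrix algebras carry the normalized trace. We write $\ex(s)=e^{2\pi is}$ and use $\ex$ to identify $\T=\mathbb R/\mathbb Z$ with the unit circle. Thus $g(u)$ is defined for a unitary $u$ and a bounded Borel function $g$ on $\T$, and the \textit{distribution} of $u$ is the measure $\mu_u$ on $\T$ with $\tau(g(u))=\int g\,d\mu_u$.

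\smallskip

Let $k\ge 2$. A \textit{solution} in $M$ is a tuple of unitaries $u_1,\dots,u_k\in M$ with $u_1\cdots u_k=1$.

\subsection{Spectral scales}

Let $\mu$ be a probability measure on $\T$. A \textit{lift} of $\mu$ is a nonincreasing function $\lambda:\mathbb R\to\mathbb R$ with $\lambda(x+1)=\lambda(x)-1$, such that $\lambda$ mod $1$ sends Lebesgue measure on $[0,1]$ to $\mu$. Functions that agree a.e. are identified. A lift is obtained by extending the decreasing rearrangement of $\mu$, viewed on $[0,1)$. The generalized inverse
$$
\nu(s)=\sup\{x:\lambda(x)>s\}
$$
has as its derivative minus the periodic extension of $\mu$. Therefore any two lifts differ by a translation of the variable. Replacing $\lambda(x)$ by $\lambda(x+t)$ lowers $\int_0^1\lambda$ by $t$, so the following makes sense.

\begin{defi}[Spectral scale]
The \textit{scale} $\lambda_{\mu}$ is the unique lift of $\mu$ with $\int_0^1\lambda_{\mu}=0$. For a unitary $u$ we write $\lambda_u=\lambda_{\mu_u}$. Norms of scales are taken on $(0,1)$, where $|\lambda_\mu|\le 1$.
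\end{defi}

\begin{rem}[Matrices]\label{alcove}
The conjugacy classes of $SU(n)$ are parametrized by the alcove
$$
\al_n=\{\lambda\in\mathbb R^n:\ \lambda_1\ge\dots\ge\lambda_n\ge\lambda_1-1,\ \textstyle\sum_i\lambda_i=0\},
$$
the eigenvalues being $\ex(\lambda_i)$. We identify $\lambda\in\al_n$ with the step function equal to $\lambda_i$ on the cell $(\frac{i-1}{n},\frac in)$. This step function is the scale of the matrices in the class. If $\lambda$ is any scale, its averages on the $n$ cells form a vector $E_n\lambda\in\al_n$, and $\|E_n\lambda-\lambda\|_1\le 1/n$.
\end{rem}

Let $W(\mu,\mu')$ be the supremum of $\int g\,d(\mu-\mu')$ over the real $1$-Lipschitz functions $g$ on $\T$. This distance metrizes weak convergence.

\begin{lem}\label{wass}
$\|\lambda_{\mu}-\lambda_{\mu'}\|_1\le 2W(\mu,\mu')$.
\end{lem}
\begin{proof}
Let $\nu,\nu'$ be the generalized inverses of the two scales. The function $\rho=\nu-\nu'$ is periodic, with derivative $\mu'-\mu$. The region between the graphs of the scales is invariant under $(x,s)\mapsto(x+1,s-1)$. Computing its area and its signed area in the quotient cylinder in two ways, we get
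$$
\int_0^1|\rho|=\|\lambda_{\mu}-\lambda_{\mu'}\|_1,\qquad \int_0^1\rho=\int_0^1(\lambda_{\mu}-\lambda_{\mu'})=0.
$$
Let $g$ be a periodic primitive of $\mathrm{sgn}\,\rho-\int_0^1\mathrm{sgn}\,\rho$. It is $2$-Lipschitz, and $\int|\rho|=\int\rho\, g'=\int g\,d(\mu-\mu')$.
\end{proof}

The next lemma is the form that Gauss' lemma of \cite{lar} takes for the class functions $u\mapsto\tau(g(u))$.

\begin{lem}[Gauss' Lemma]\label{gauss}
If $u\in M$ is unitary and $c=c^*\in M$, then $\|\lambda_{u\ex(c)}-\lambda_u\|_1\le 2\|c\|_1$.
\end{lem}
\begin{proof}
Put $u_t=u\,\ex(tc)$. Since $\tau$ annihilates commutators, $\frac{d}{dt}\tau(u_t^m)=2\pi im\,\tau(u_t^mc)$ for $m\in\mathbb Z$. Hence for a trigonometric polynomial $g$,
$$
\frac{d}{dt}\tau(g(u_t))=\tau(g'(u_t)c),\qquad |\tau(g(u_1))-\tau(g(u_0))|\le\|g'\|_{\infty}\|c\|_1.
$$
The Fej\'er means of a $1$-Lipschitz function are $1$-Lipschitz and converge uniformly. So $W(\mu_{u_1},\mu_{u_0})\le\|c\|_1$, and the previous lemma applies.
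\end{proof}

\subsection{Solutions that generate a factor}

The first lemma of this section identifies the functionals that vanish on the tangent space of a product of conjugacy classes.

\begin{lem}\label{dense}
Let $u_1,\dots,u_k$ be a solution that generates a factor $N$, and put $v_0=1$, $v_j=u_1\cdots u_j$. Then the elements
$$
\sum_{j=1}^k v_{j-1}(x_j-u_jx_ju_j^*)v_{j-1}^*,\qquad x_j=x_j^*\in N,
$$
are $\|\cdot\|_2$-dense in the self-adjoint elements of $N$ of trace zero.
\end{lem}
\begin{proof}
These elements form a real subspace. Let $z=z^*\in L^2(N)$ be orthogonal to it, and put $z_j=v_{j-1}^*zv_{j-1}$. Then $\tau(z_j(x-u_jxu_j^*))=0$ for all $x$, so $z_j=u_j^*z_ju_j=z_{j+1}$. Thus every $z_j$ equals $z$, and $z$ commutes with every $u_j$. Since these generate a factor, $z$ is a scalar.
\end{proof}

For a measure $\mu$ on $\T$ let $\kappa(\mu)=\sum_{s}\mu(\{s\})^2$. The following is Scott's inequality \cite{scott} for the adjoint representation, with von Neumann dimension in place of the usual one.

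\begin{lem}\label{scott}
If the solution $u_1,\dots,u_k$ generates a II$_1$ factor $N$, then $\sum_j\kappa(\mu_{u_j})\le k-2$.
\end{lem}
\begin{proof}
Consider $U_j=u_j\otimes\overline{u_j}$ in $\mathcal N=N\overline{\otimes}\,\overline N$, acting on $H=L^2(\mathcal N)$. Identify $H$ with the Hilbert-Schmidt operators on $L^2(N)$, so that $U_j\xi=u_j\xi u_j^*$. A vector fixed by all the $U_j$ is a compact operator in the II$_1$ factor $N'$, hence it is zero.

The projection onto $\ker(U_j-1)$ has trace $\kappa(\mu_{u_j})$. So the closure $H_j$ of the range of $U_j-1$ is a right $\mathcal N$-module of dimension $1-\kappa(\mu_{u_j})$. Consider the module maps
$$
A:H\to\bigoplus_jH_j,\quad A\xi=((U_j-1)\xi)_j,\qquad B:\bigoplus_jH_j\to H,\quad B(\eta_j)=\sum_jU_1\cdots U_{j-1}\eta_j.
$$
Then $BA=U_1\cdots U_k-1=0$, and $A$ is injective. If $\zeta$ is orthogonal to the range of $B$, then $(U_1\cdots U_{j-1})^*\zeta$ is fixed by $U_j$ for each $j$. By induction $\zeta$ is fixed by all the $U_j$, so $\zeta=0$. Therefore $\ker B$ has dimension at least $1$ and its orthogonal complement has dimension $1$, which gives $\sum_j(1-\kappa(\mu_{u_j}))\ge2$.
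\end{proof}

\section{Products of conjugacy classes of matrices}\label{matrices}

\subsection{The quantum Horn inequalities}

Fix once and for all distinct points $z_1,z_2,\dots$ of $\mathbb{CP}^1$, and let $\mathcal O^n$ be the trivial holomorphic bundle of rank $n$. Let $F_1\subset\dots\subset F_n=\mathbb C^n$ be a complete flag, with $F_0=0$. The \textit{position} of a subspace $V\subset\mathbb C^n$ of dimension $p$ is the set
$$
I=\{i:V\cap F_i\ne V\cap F_{i-1}\}=\{i_1<\dots<i_p\}.
$$
The subspaces in position $I$ form a Schubert cell of codimension $\codim I=p(n-p)-\sum_a(i_a-a)$ in the Grassmannian. Its tangent space at $V$ is
\begin{equation}\label{tangent}
\{\phi\in\Hom(V,\mathbb C^n/V):\ \phi(V\cap F_i)\subset(F_i+V)/V\ \textrm{ for all } i\}.
\end{equation}

The subbundles $S\subset\mathcal O^n$ of rank $p$ and degree $-d$ form a smooth variety of dimension $p(n-p)+nd$. Its tangent space at $S$ is $H^0(\Hom(S,\mathcal O^n/S))$.

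\begin{defi}[Generic types]
Given $k$ complete flags, the \textit{type} of a subbundle $S$ of degree $-d$ is $(I_1,\dots,I_k;d)$, where $I_j$ is the position of the fiber $S_{z_j}$ with respect to the $j$-th flag. We allow $S=0$ and $S=\mathcal O^n$. A type is \textit{generic} if it occurs for a Zariski dense set of tuples of flags. A tuple of flags is \textit{general} if the types that occur for it are exactly the generic ones.
\end{defi}

There are countably many types, and each occurs on a constructible set, so almost every tuple of flags is general. The pairs (subbundle, flags) of a given type form a smooth variety, and the type is generic if and only if the projection onto the flags is a submersion at some point. This happens exactly when the evaluation map $S\mapsto(S_{z_1},\dots,S_{z_k})$ is transverse there to the product of the Schubert cells. In particular, a generic type of rank $p$ satisfies
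\begin{equation}\label{count}
\sum_j\codim I_j\le p(n-p)+nd.
\end{equation}
The types with nonzero Gromov-Witten invariant are the generic ones for which equality holds.

\smallskip

For $\lambda\in\al_n$ write $\lambda(I)=\sum_{i\in I}\lambda_i$. From now on $\lambda_1,\dots,\lambda_k$ denote elements of $\al_n$, or scales.

\begin{teo}[Agnihotri-Woodward \cite{aw}, Belkale \cite{belkale}]\label{awb}
For $\lambda_1,\dots,\lambda_k\in\al_n$ the following are equivalent:
\begin{enumerate}
\item There is a solution in $SU(n)$ with $\lambda_{u_j}=\lambda_j$ for all $j$.
\item $\sum_j\lambda_j(I_j)\le d$ for every generic type.
\item $\sum_j\lambda_j(I_j)\le d$ for every type with nonzero Gromov-Witten invariant.
\end{enumerate}
\end{teo}

The theorem is usually quoted as $1\Leftrightarrow3$. The second condition says that $\mathcal O^n$, with general flags and weights $\lambda_j$, is a semistable parabolic bundle. It is the intermediate step in \cite{aw,belkale}, where it is deduced from the first one by the theorem of Mehta and Seshadri \cite{ms}. For weights on the boundary of $\al_n$, the implication $1\Rightarrow2$ follows by perturbing the solution so that all the $u_j$ have simple spectrum.

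\begin{defi}[Normalized data and defects]\label{data}
The \textit{datum} of a generic type in $\mathcal O^n$ is $(\beta,\theta)=(\beta_1,\dots,\beta_k,\theta)$, where $\theta=d/n$ and $\beta_j$ is the indicator function of the union of the cells $(\frac{i-1}{n},\frac in)$ with $i\in I_j$. Let $\mathcal Q_n$ be the set of these data. For a tuple $\mu=(\mu_1,\dots,\mu_k)$ of probability measures on $\T$, put
$$
L_{\beta,\theta}(\mu)=\sum_j\int_0^1\beta_j\lambda_{\mu_j}-\theta,\qquad h_n(\mu)=\max_{\mathcal Q_n}L_{\beta,\theta}(\mu),\qquad h(\mu)=\sup_nh_n(\mu).
$$
The \textit{quantum Horn inequalities} for $\mu$ are $L_{\beta,\theta}(\mu)\le 0$, for all $n$ and all $(\beta,\theta)\in\mathcal Q_n$.
\end{defi}

The zero subbundle gives $h_n\ge0$, so the inequalities say that $h(\mu)=0$. Note that $h_n(\mu)$ depends only on the vectors $E_n\lambda_{\mu_j}$. We also regard $h_n$ as a function on $\al_n^k$.

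\smallskip

All the $\beta_j$ have the same integral $r=p/n$. Since $n^2\int x\beta_j(x)\,dx=\sum_a(i_a-\frac12)$, we have
$$
\frac{\codim I_j}{n^2}=\frac{r(1-r)}{2}+\int_0^1\beta_j(x)\Big(\frac12-x\Big)dx .
$$
Thus (\ref{count}) takes a form that does not involve $n$:
\begin{equation}\label{count2}
\sum_j\int_0^1\beta_j(x)\Big(\frac12-x\Big)dx-\theta\le-\frac{k-2}{2}\,r(1-r).
\end{equation}

\begin{lem}\label{inflate}
$\mathcal Q_n\subset\mathcal Q_{nm}$, and therefore $h_n\le h_{nm}$.
\end{lem}
\begin{proof}
Given a generic type, choose flags and a subbundle $S$ of that type at which the evaluation map is transverse to the cells. Replace $S$ by $S\otimes\mathbb C^m\subset\mathcal O^{nm}$, and each flag $(F_i)$ by a complete flag that refines $(F_i\otimes\mathbb C^m)$. The new type has the same datum as the old one. The tangent space to the variety of subbundles, the tangent spaces to the Grassmannian and their subspaces (\ref{tangent}) are the old ones tensored with $\mathrm{End}(\mathbb C^m)$. So transversality persists, and the new type is generic.
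\end{proof}

\subsection{The defect as a distance}

\begin{defi}
For $\lambda=(\lambda_1,\dots,\lambda_k)\in\al_n^k$, let $\delta_n(\lambda)$ be the infimum of $\frac12\sum_i\|c_i\|_1$ over all the relations
\begin{equation}\label{polygon}
u_1\cdots u_k\,\ex(c_1)\cdots\ex(c_P)=1,
\end{equation}
where $u_j\in SU(n)$ has scale $\lambda_j$, $P$ is arbitrary, and the $c_i$ are Hermitian of trace zero.
\end{defi}

Up to normalization, $\delta_n$ is the distance from $1$ to the product of the conjugacy classes, measured along polygonal paths for the bi-invariant Finsler metric of the trace norm. It is continuous in $\lambda$: a change of $\lambda_j$ produces one more exponential factor, which can be moved to the right by conjugation.

\smallskip

The next theorem is a version for the trace norm of the relation between the Harder-Narasimhan filtration and minima of the Yang-Mills functional, which goes back to Atiyah and Bott \cite{ab}. What we need from it is that the distance is given by a \textit{single} inequality at each point.

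\begin{teo}\label{distance}
$h_n=\delta_n$ on $\al_n^k$.
\end{teo}
\begin{proof}
By Fubini's theorem we can fix general flags at $z_1,\dots,z_k$ such that, for every $P$, almost every choice of flags at $z_{k+1},\dots,z_{k+P}$ completes them to a general tuple. For a subbundle $S$ of type $(I_1,\dots,I_k;d)$ let $\pdeg S=\sum_j\lambda_j(I_j)-d$ be its parabolic degree. Then $nh_n(\lambda)=\max_S\pdeg S$.

\smallskip

Consider a relation (\ref{polygon}). Subdividing the factors, we can assume that the eigenvalues of each $c_i$ form a vector $\gamma_i\in\al_n$. Complete the flags to a general tuple, and let $J_i$ be the position of $S$ at $z_{k+i}$. Theorem \ref{awb} for $k+P$ matrices gives
$$
\pdeg S\le-\sum_i\gamma_i(J_i)\le\frac12\sum_i\Tr|c_i|,
$$
where the last step uses $\Tr c_i=0$. Hence $h_n\le\delta_n$.

\smallskip

For the reverse inequality we can assume by continuity that the $\lambda_j$ are rational and interior to $\al_n$. Let $0=S_0\subset S_1\subset\dots\subset S_m=\mathcal O^n$ be the Harder-Narasimhan filtration of the parabolic bundle. Thus $S_l/S_{l-1}$ is semistable, with slopes $s_1>\dots>s_m$. Put $n_l=\rk S_l$; since $\pdeg\mathcal O^n=0$ we have $\sum_ls_l(n_l-n_{l-1})=0$.

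Let $T$ be any subbundle, and $t_l=\rk(T\cap S_l)$. The quotient $(T\cap S_l)/(T\cap S_{l-1})$ injects in $S_l/S_{l-1}$ compatibly with the flags, so its slope is at most $s_l$. Therefore
\begin{equation}\label{hn}
\pdeg T\le\sum_ls_l(t_l-t_{l-1})=s_mt_m+\sum_{l<m}(s_l-s_{l+1})t_l.
\end{equation}
Let $\gamma$ be the list of the numbers $-s_l/P$, with multiplicities $n_l-n_{l-1}$, in decreasing order. For large $P$ we have $\gamma\in\al_n$. Complete the flags to a general tuple in such a way that, at each of the $P$ new points $z$, the new flag satisfies $F_{n-n_l}\cap(S_l)_z=0$ for all $l$. Then $\dim(T_z\cap F_{n-n_l})\le t_m-t_l$. If $J$ is the position of $T_z$, summation by parts gives
$$
P\gamma(J)=-s_1t_m+\sum_{l<m}(s_l-s_{l+1})\dim(T_z\cap F_{n-n_l})\le-s_mt_m-\sum_{l<m}(s_l-s_{l+1})t_l.
$$
Averaging this over the $P$ new points and adding (\ref{hn}), we see that $(\lambda_1,\dots,\lambda_k,\gamma,\dots,\gamma)$ satisfies the second condition of Theorem \ref{awb}. So there is a relation (\ref{polygon}) in which each $c_i$ has eigenvalues $\gamma$. If $l_0$ is the number of positive slopes, then
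$$
n\delta_n(\lambda)\le\frac12\sum_l|s_l|(n_l-n_{l-1})=\sum_{l\le l_0}s_l(n_l-n_{l-1})=\pdeg S_{l_0}\le nh_n(\lambda).\qedhere
$$
\end{proof}

\begin{coro}\label{props}
The function $h$ has the following properties:
\begin{enumerate}
\item $|h(\mu)-h(\mu')|\le\sum_j\|\lambda_{\mu_j}-\lambda_{\mu'_j}\|_1$, and likewise for $h_n$. In particular these functions are weakly continuous.
\item $h$ is convex: $h(t\mu+(1-t)\mu')\le t\,h(\mu)+(1-t)h(\mu')$ for $t\in[0,1]$.
\item $h(\mu)=0$ if $\mu$ is the tuple of distributions of a solution in $M_n(\mathbb C)$.
\end{enumerate}
\end{coro}
\begin{proof}
The first assertion follows from $0\le\beta_j\le1$ and Lemma \ref{wass}.

For the second one it is enough, by continuity, to take $t=1/2$. Let $\mu^{(n)}$ be the tuple of measures with scales $E_n\lambda_{\mu_j}$, and define $\mu'^{(n)}$ in the same way. These converge weakly to $\mu$ and $\mu'$. The direct sum of two relations (\ref{polygon}) in $SU(n)$ is a relation in $SU(2n)$, after inserting trivial factors to equalize $P$. So by Theorem \ref{distance} and Lemma \ref{inflate}, when $m$ divides $n$,
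$$
h_m\Big(\frac{\mu^{(n)}+\mu'^{(n)}}{2}\Big)\le h_{2n}\Big(\frac{\mu^{(n)}+\mu'^{(n)}}{2}\Big)\le\frac{h_n(\mu)+h_n(\mu')}{2}\le\frac{h(\mu)+h(\mu')}{2}.
$$
Let $n\to\infty$ along the multiples of $m$, and take the supremum over $m$.

For a solution in $SU(n)$, the matrices $u_j\otimes1_m$ have the same distributions as the $u_j$, so $h_m(\mu)\le h_{nm}(\mu)=0$ by Theorem \ref{awb}. For a solution in $U(n)$ and $j<k$, choose $|s_j|\le1/(nm)$ such that $\ex(s_j)u_j\otimes1_m$ has determinant $1$, and put $s_k=-\sum_{j<k}s_j$. This gives solutions in $SU(nm)$ whose distributions tend to $\mu$ as $m\to\infty$, and the third assertion follows.
\end{proof}

\section{Norming functionals and the maximum principle}\label{maximum}

Let $\mathcal Q$ be the closure of $\bigcup_n\mathcal Q_n$ in $L^{\infty}(0,1)^k\times[0,\infty)$, where $L^{\infty}$ has the weak$^*$ topology. Every $(\beta,\theta)\in\mathcal Q$ has $0\le\beta_j\le1$, the $\beta_j$ have a common integral $r$, and (\ref{count2}) holds. Moreover $L_{\beta,\theta}\le h$.

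\begin{defi}[Norming functionals]
We say that $(\beta,\theta)\in\mathcal Q$ is \textit{norming} for $\mu$ if $L_{\beta,\theta}(\mu)=h(\mu)$.
\end{defi}

Every $\mu$ has a norming datum. Indeed $L_{\beta,\theta}(\mu)<0$ when $\theta>k$, and the part of $\mathcal Q$ where $\theta\le k$ is compact.

\begin{prop}\label{trivial}
Let $u_1,\dots,u_k$ be a solution that generates a factor $N$, with distributions $\mu$ and scales $\lambda_j$. Assume that no solution in $N$ has a larger value of $h$, and let $(\beta,\theta)$ be norming for $\mu$. Then for each $j$ and each bounded Borel function $g$ on $\T$,
\begin{equation}\label{flat}
\int_0^1(\beta_j(x)-r)\,g(\lambda_j(x))\,dx=0.
\end{equation}
\end{prop}
\begin{proof}
It suffices to consider smooth real $g$, because (\ref{flat}) says that a certain finite signed measure on $\T$ is zero. Subtracting a constant, we can assume that $y=g(u_j)$ has trace zero. Let $\varepsilon>0$. By Lemma \ref{dense} there are self-adjoint $x_1,\dots,x_k\in N$ such that
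$$
z=v_{j-1}yv_{j-1}^*+\sum_{l=1}^kv_{l-1}(x_l-u_lx_lu_l^*)v_{l-1}^*
$$
has $\|z\|_1\le\|z\|_2\le\varepsilon$. For small $t>0$ put
$$
u_j(t)=\ex(tx_j)\,\ex(ty)u_j\,\ex(-tx_j),\qquad u_l(t)=\ex(tx_l)\,u_l\,\ex(-tx_l)\quad (l\ne j).
$$
The scale of $u_l(t)$ is $\lambda_l$ for $l\ne j$. When $t\|g'\|_{\infty}\le1$, the map $s\mapsto s+tg(s)$ is nondecreasing and commutes with integer translations. Since also $\int_0^1g(\lambda_j)=0$, the scale of $u_j(t)$ is $\lambda_j+tg(\lambda_j)$.

Let $w(t)=u_1(t)\cdots u_k(t)$. Then $w(0)=1$, and $w'(0)=2\pi iz$ because $u_l\cdots u_k=v_{l-1}^*$. So $w(t)^*=\ex(c_t)$, with $c_t$ self-adjoint and $c_t=-tz+O(t^2)$ in the operator norm. The tuple
$$
u_1(t),\ \dots,\ u_{k-1}(t),\ u_k(t)\,\ex(c_t)
$$
is a solution in $N$. Call its distributions $\mu^t$. By Lemma \ref{gauss}, the factor $\ex(c_t)$ changes the last scale by at most $2\varepsilon t+O(t^2)$ in $L^1$. Therefore
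$$
h(\mu)\ge h(\mu^t)\ge L_{\beta,\theta}(\mu^t)\ge h(\mu)+t\int_0^1\beta_j\,g(\lambda_j)-2\varepsilon t-O(t^2).
$$
Dividing by $t$ and letting first $t\to0$ and then $\varepsilon\to0$, we obtain $\int\beta_j\,g(\lambda_j)\le0$. The same holds for $-g$, which proves (\ref{flat}).
\end{proof}

A datum that satisfies (\ref{flat}) can only detect the atoms of the $\mu_j$.

\begin{lem}\label{atoms}
If $(\beta,\theta)\in\mathcal Q$ satisfies (\ref{flat}) for all $j$ and $g$, where $\lambda_j=\lambda_{\mu_j}$, then
$$
L_{\beta,\theta}(\mu)\le\frac{r(1-r)}{2}\Big(\sum_j\kappa(\mu_j)-(k-2)\Big).
$$
\end{lem}
\begin{proof}
Extend the $\beta_j$ periodically. The function $\lambda_j(x)+x-\frac12$ is periodic, with mean zero. Hence (\ref{count2}) gives
\begin{equation}\label{compare}
L_{\beta,\theta}(\mu)\le\sum_j\int_0^1(\beta_j(x)-r)(\lambda_j(x)+x)\,dx-\frac{k-2}{2}\,r(1-r).
\end{equation}
Fix $j$. An atom of $\mu_j$ of mass $a$ corresponds to an interval $J\subset\mathbb R$ of length $a$ on which $\lambda_j$ is constant, determined up to integer translation. Away from the images of these intervals, the map $\T\to\T$ induced by $\lambda_j$ is injective. So (\ref{flat}) means that $\beta_j=r$ a.e. away from the intervals, and that $\int_J(\beta_j-r)=0$ for each of them.

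The integrand in (\ref{compare}) is periodic, so its integral is the sum of the contributions of the intervals $J$, one for each atom. Since $0\le\beta_j\le1$ and $\int_J\beta_j=ra$, the integral $\int_Jx\beta_j(x)\,dx$ is largest when $\beta_j$ is the indicator function of the rightmost part of $J$ of length $ra$. Thus
$$
\int_J(\beta_j(x)-r)(\lambda_j(x)+x)\,dx=\int_J(\beta_j(x)-r)\,x\,dx\le\frac{r(1-r)}{2}\,a^2.
$$
Summing over the atoms and over $j$ finishes the proof.
\end{proof}

We arrive at the main result of the paper.

\begin{teo}[Quantum Horn inequalities in tracial algebras]\label{main}
Let $(M,\tau)$ be any tracial algebra, and let $u_1,\dots,u_k\in M$ be unitaries with $u_1\cdots u_k=1$. Then for every $n$ and every generic type $(I_1,\dots,I_k;d)$ in $\mathcal O^n$, in particular for every type with nonzero Gromov-Witten invariant,
$$
\sum_{j=1}^k\ \sum_{i\in I_j}\int_{(i-1)/n}^{i/n}\lambda_{u_j}(x)\,dx\le\frac dn.
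$$
\end{teo}
\begin{proof}
Let $\Gamma$ be the group with generators $\sigma_1,\dots,\sigma_k$ and the single relation $\sigma_1\cdots\sigma_k=1$. The set $\mathcal T$ of tracial states of the full $C^*$-algebra of $\Gamma$ is convex and weak$^*$ compact. Every solution defines an element of $\mathcal T$, and by the GNS construction every element of $\mathcal T$ comes from a solution.

The tuple $\mu(\varphi)$ of distributions of the $\sigma_j$ depends affinely and continuously on $\varphi\in\mathcal T$. By Corollary \ref{props}, the function $\varphi\mapsto h(\mu(\varphi))$ is convex and continuous. By Bauer's maximum principle it attains its maximum at an extreme point of $\mathcal T$, and the GNS construction of an extreme trace gives a finite factor $N$. So there is a solution that generates $N$, whose distributions $\mu$ maximize $h$ among all solutions in all tracial algebras. We have to show that $h(\mu)=0$.

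If $N$ is a matrix algebra, this is the last item of Corollary \ref{props}. Otherwise $N$ is of type II$_1$. Take a norming datum $(\beta,\theta)$ for $\mu$. By Proposition \ref{trivial}, Lemma \ref{atoms} and Lemma \ref{scott},
$$
h(\mu)=L_{\beta,\theta}(\mu)\le\frac{r(1-r)}{2}\Big(\sum_j\kappa(\mu_j)-(k-2)\Big)\le0.\qedhere
$$
\end{proof}

\section{Applications and examples}\label{appl}

Two probability measures on $\T$, or on $\mathbb R$, will be called \textit{$\varepsilon$-close} if they have a coupling supported on the pairs of points at distance at most $\varepsilon$. Recall that a II$_1$ factor contains a unital, trace preserving copy of every finite dimensional tracial algebra, and a unitary with any given distribution.

\begin{rem}\label{conj}
If $x,y$ are self-adjoint elements of a II$_1$ factor with $\varepsilon$-close distributions, then the infimum of $\|x-zyz^*\|$ over the unitaries $z$ is at most $\varepsilon$. For unitary $x,y$ it is at most $2\pi\varepsilon$. To see this, approximate $x$ and $y$ by operators with finite spectrum, split their spectral projections according to the masses of the coupling, and use that projections with equal traces are equivalent.
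\end{rem}

\subsection{Finite dimensional models}

By Theorems \ref{main} and \ref{awb}, the averages $E_n\lambda_{u_j}$ of a solution are the scales of a solution in $SU(n)$. Averaging across a jump of a scale creates an eigenvalue in a gap of the spectrum, and this is an obstacle to approximation in the operator norm. We avoid it with a Diophantine lemma that is familiar in birational geometry (see \cite[Section 3.7]{bchm}).

\begin{lem}\label{dio}
Let $x\in\mathbb R^m$ and $\varepsilon>0$. Then $x$ is a finite convex combination $\sum_it_i\,p_i/q_i$, with $p_i\in\mathbb Z^m$, $q_i\in\mathbb N$ and $\|q_ix-p_i\|_{\infty}<\varepsilon$.
\end{lem}
\begin{proof}
The closure of $\mathbb Nx$ in $\mathbb R^m/\mathbb Z^m$ is a closed subgroup, and near $0$ it coincides with a linear subspace $V$. So the vectors $qx-p$ that lie in a small open cube around $0$ form a dense subset of the intersection of $V$ with that cube. Hence $\sum_is_i(q_ix-p_i)=0$ for finitely many of them and some $s_i>0$. Take $t_i$ proportional to $s_iq_i$.
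\end{proof}

\begin{prop}\label{models}
If $h(\mu)=0$, then for every $\varepsilon>0$ there is a solution in a finite dimensional tracial algebra $D$ whose distributions are $\varepsilon$-close to $\mu_1,\dots,\mu_k$.
\end{prop}
\begin{proof}
We can assume $\varepsilon<1/2$. For each $j$ choose points $0=x_{j,0}<\dots<x_{j,m_j}=1$ such that the monotone function $\lambda_{\mu_j}$ oscillates by at most $\varepsilon$ on each open interval $(x_{j,l-1},x_{j,l})$. Let $s_{j,l}$ be one of its values there. Apply Lemma \ref{dio} to the vector $x$ of all the $x_{j,l}$.

Let $p/q$ be one of the resulting vectors. Its coordinates satisfy $0=p_{j,0}\le\dots\le p_{j,m_j}=q$. If $p_{j,l-1}<i\le p_{j,l}$, then all but a fraction $2\varepsilon$ of the cell $(\frac{i-1}{q},\frac iq)$ lies in $(x_{j,l-1},x_{j,l})$. Since the total oscillation of $\lambda_{\mu_j}$ is at most $1$, its average on that cell is within $3\varepsilon$ of $s_{j,l}$. By Theorem \ref{awb} there is a solution in $SU(q)$ with scales $E_q\lambda_{\mu_j}$. The eigenvalues of its $j$-th matrix are thus divided into groups, and the $l$-th group consists of $p_{j,l}-p_{j,l-1}$ eigenvalues within $3\varepsilon$ of $s_{j,l}$ in $\T$.

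Take the direct sum of these solutions in $D=\bigoplus_iM_{q_i}(\mathbb C)$, giving trace $t_i$ to the $i$-th summand. The $l$-th group of the $j$-th unitary now has total mass exactly $x_{j,l}-x_{j,l-1}$. So the distribution of that unitary is $4\varepsilon$-close to $\mu_j$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{teo}[The multiplicative Horn problem]\label{horn}
Let $\mu_1,\dots,\mu_k$ be probability measures on $\T$, and let $N$ be any II$_1$ factor. The following are equivalent:
\begin{enumerate}
\item The $\mu_j$ are the distributions of a solution in some tracial algebra.
\item The $\mu_j$ satisfy the quantum Horn inequalities.
\item For every $n$ there is a solution in $SU(n)$ with scales $E_n\lambda_{\mu_j}$.
\item For every $\varepsilon>0$ there are unitaries $u_j\in N$ with distributions $\mu_j$ such that $\|u_1\cdots u_k-1\|<\varepsilon$.
\end{enumerate}
\end{teo}
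\begin{proof}
Theorem \ref{main} is $1\Rightarrow2$, and Theorem \ref{awb} gives $2\Leftrightarrow3$. For $2\Rightarrow4$, embed in $N$ the solution $v_1,\dots,v_k$ of Proposition \ref{models}. By Remark \ref{conj} there are unitaries $u_j\in N$ with distributions $\mu_j$ and $\|u_j-v_j\|\le7\varepsilon$, and then $\|u_1\cdots u_k-1\|\le7k\varepsilon$. Finally, the fourth condition gives an exact solution in a tracial ultrapower $N^{\omega}$.
\end{proof}

\subsection{Thompson's formula}

By induction on $k$, the theorem of \cite{thompson} says that for Hermitian matrices $A_1,\dots,A_k$ there are unitary matrices $U_j$ with $e^{iA_1}\cdots e^{iA_k}=\exp(i\sum_jU_jA_jU_j^*)$. Applying it in each summand, the same holds in any finite dimensional $C^*$-algebra.

\begin{teo}[Thompson's formula in II$_1$ factors]\label{thompson}
Let $M$ be any II$_1$ factor, let $a_1,\dots,a_k\in M$ be self-adjoint and let $\varepsilon>0$. Then there are unitaries $u_1,\dots,u_k\in M$ such that
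$$
\Big\|e^{ia_1}\cdots e^{ia_k}-\exp\Big(i\sum_ju_ja_ju_j^*\Big)\Big\|<\varepsilon.
$$
In particular, the formula holds exactly with unitaries of the ultrapower $M^{\omega}$.
\end{teo}
\begin{proof}
Rescaling the $a_j$, we work with $w=\ex(a_1)\cdots\ex(a_k)$. Apply Theorem \ref{main} and Proposition \ref{models} to the solution $\ex(a_1),\dots,\ex(a_k),w^*$. We get unitaries $v_1,\dots,v_k$ in a finite dimensional algebra $D$, such that the distributions of $v_j$ and of $v_1\cdots v_k$ are $\varepsilon$-close to those of $\ex(a_j)$ and of $w$, respectively.

\smallskip

Next we choose logarithms of the $v_j$. Lifting the coupling to $\mathbb R$, we obtain real random variables $X_j,Y_j$ with $|X_j-Y_j|\le\varepsilon$, where $X_j$ has the distribution of $a_j$ and $Y_j$ mod $1$ has the distribution of $v_j$. Being bounded, $Y_j$ takes finitely many values. For each eigenvalue $s\in\T$ of $v_j$, let $p_{j,s}$ be its spectral projection. On a finite probability space $\Omega$, choose real random variables $y_{j,s}$ whose laws are the conditional laws of $Y_j$ given $Y_j\equiv s$. In the finite dimensional tracial algebra $D'=D\otimes C(\Omega)$, put
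$$
A_j=\sum_sp_{j,s}\otimes y_{j,s}.
$$
Then $\ex(A_j)=v_j\otimes1$, and $A_j$ has the law of $Y_j$, which is $\varepsilon$-close to the distribution of $a_j$.

\smallskip

By Thompson's theorem, $v_1\cdots v_k\otimes1=\ex(\sum_jU_jA_jU_j^*)$ for some unitaries $U_j\in D'$. By Remark \ref{conj} we can embed $D'$ in $M$ so that this element is within $7\varepsilon$ of $w$. By the same remark there are unitaries $u_j\in M$ with $\|u_ja_ju_j^*-U_jA_jU_j^*\|\le2\varepsilon$. Since $\|\ex(x)-\ex(y)\|\le2\pi\|x-y\|$ for self-adjoint $x,y$, we obtain
$$
\Big\|w-\ex\Big(\sum_ju_ja_ju_j^*\Big)\Big\|\le(7+4\pi k)\,\varepsilon.\qedhere
$$
\end{proof}

\begin{coro}
The inequality of Theorem \ref{thompson} also holds in any II$_{\infty}$ factor $M$, when the $a_j$ belong to the norm closed ideal generated by the finite projections.
\end{coro}
\begin{proof}
Approximating in norm, we can assume that the supports of the $a_j$ lie under a nonzero finite projection $p$. Apply the theorem in the II$_1$ factor $pMp$, and add $1-p$ to each of the unitaries.
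\end{proof}

$\S$ We do not know for which $a_1,\dots,a_k$ the formula holds exactly with unitaries of $M$ itself.

\subsection{Prescribed eigenvalues and multiplicities}

For conjugacy classes of matrices, passing to a tracial algebra can remove the obstruction given by the determinant, but no other.

\begin{coro}
Let $A_1,\dots,A_k\in U(n)$ with $\prod_j\det A_j=1$. If some tracial algebra contains a solution with the same distributions as the $A_j$, then there are $U_j\in U(n)$ with $U_1A_1U_1^*\cdots U_kA_kU_k^*=1$.
\end{coro}
\begin{proof}
Multiplying by scalars whose product is $1$, we can assume that $A_j\in SU(n)$. Then $E_n\lambda_{A_j}=\lambda_{A_j}$, and the claim is the implication $1\Rightarrow3$ of Theorem \ref{horn}.
\end{proof}

\begin{rem}[The noncommutative sphere]
The hypothesis on the determinants is needed. Let $\vartheta$ be irrational, and consider unitaries $u,v,s$ with
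$$
uv=\ex(2\vartheta)vu,\qquad s^2=1,\qquad sus=u^*,\qquad svs=v^*,
$$
together with the trace that vanishes on the nontrivial monomials $u^av^bs^c$. Then $us$, $s$, $vs$ and $\ex(-\vartheta)uvs$ are symmetries of trace zero, and $us,\ s,\ vs,\ (uvs)^{-1}$ is a solution. No matrix solution has these distributions, because in size $2m$ the product of the determinants would be $\ex(-2m\vartheta)$. Note that equality holds in Lemma \ref{scott} for this example.
\end{rem}

\subsection{Sums of self-adjoint operators}

To finish, we observe that the additive problem is a limit case of the multiplicative one. This gives another proof of the theorem of \cite{bcdlt} that the Horn problem has the same answer in every finite factor as in $R^{\omega}$, with the approximation taking place in the operator norm.

\begin{coro}
Let $a_1,\dots,a_k$ be self-adjoint elements of a tracial algebra with $\sum_ja_j=0$. Then for every II$_1$ factor $N$ and every $\varepsilon>0$ there are self-adjoint $b_j\in N$, with the same distributions as the $a_j$, such that $\|\sum_jb_j\|<\varepsilon$.
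\end{coro}
\begin{proof}
For small $t>0$, the unitary $w=\ex(ta_1)\cdots\ex(ta_k)$ satisfies $\|w-1\|=O(t^2)$. Apply Theorem \ref{main} and Proposition \ref{models}, with precision $t^2$, to $\ex(ta_1),\dots,\ex(ta_k),w^*$. Taking principal logarithms, we obtain self-adjoint $A_j$ in a finite dimensional algebra, whose distributions are $t$-close to those of the $a_j$, such that
$$
\|\ex(tA_1)\cdots\ex(tA_k)-1\|=O(t^2).
$$
The $A_j$ are bounded independently of $t$, so expanding the product gives $\|\sum_jA_j\|=O(t)$. Now embed the algebra in $N$ and use Remark \ref{conj}.
\end{proof}

\end{document}
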